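\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\psh}{\mathcal{PSH}}
\newcommand{\suchthat}{\mathrel{;}}

\title[Approach regions and the Monge--Ampère equation]{Approach regions and uniqueness for the \\ complex Monge--Ampère equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how tangentially boundary values must be attained in order to single out a bounded solution of the complex Monge--Ampère equation. On the unit ball of $\C^n$, $n\geq 2$, we construct a nonconstant, bounded, continuous, maximal plurisubharmonic function whose nontangential limit is zero at every boundary point. The limit is in fact zero within every approach region with order of contact less than two. With boundary values understood in this sense, the Dirichlet problem has a continuum of solutions for all continuous data and a large class of measures, on any B-regular domain whose boundary is real analytic and strictly pseudoconvex near one point. The order two is the exact threshold: on strictly pseudoconvex domains, the domination principle remains valid when limits are taken only within admissible regions and outside a b-pluripolar set.
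\end{abstract}

\maketitle

\section{Introduction}
By Fatou's theorem, a bounded harmonic function on the unit disk has nontangential limits almost everywhere and is the Poisson integral of these limits. Two bounded solutions of the same Poisson equation therefore coincide as soon as their radial limits agree almost everywhere. Bounded pluriharmonic functions on the unit ball $B\subset\C^n$ behave in the same way. By the work of Korányi~\cite{koranyi} and Stein~\cite{stein}, their limits even exist within admissible regions, which have parabolic contact with the boundary in the complex tangential directions.

For the complex Monge--Ampère operator, uniqueness rests on the domination principle of Bedford and Taylor~\cite{bt82}, which asks for unrestricted limits at all boundary points. A set of measure zero cannot be discarded, as the relative extremal function of a torus in $\bd B$ shows. Rashkovskii~\cite{rashkovskii} proved that a pluripolar set can. Nilsson~\cite{nilsson}, asking how much of the one-variable theory survives, extended this to the \textit{b-pluripolar} sets of Djire and Wiegerinck~\cite{djire}, and showed that larger sets of discontinuities destroy uniqueness. Here $F\subset\bd\Omega$ is b-pluripolar if some negative $\varphi\in\psh(\Omega)$, $\varphi\not\equiv-\infty$, tends to $-\infty$ at every point of $F$. Later work treats unbounded data~\cite{dao,nilsson2} and the size of the exceptional sets~\cite{nilsson3}, still with unrestricted limits. Restricted limits occur in Sadullaev's study of boundary extremal functions~\cite{sadu}. In that context, Wikström~\cite{wikstrom} and Djire and Wiegerinck~\cite{djire2} showed that radial upper limits control plurisubharmonic functions on the ball from above just as unrestricted ones do. Such one-sided estimates do not give uniqueness, and to our knowledge the following questions have remained open for $n\geq2$:
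\begin{enumerate}[label=\alph*)]
\item Must a bounded maximal plurisubharmonic function on $B$ vanish if its radial, or nontangential, limit is zero at \textit{every} boundary point?
\item If not, through which regions must the boundary be approached?
\end{enumerate}

We answer the first question in the negative, and find the exact order of contact in the second. For a bounded domain $\Omega$, let $\delta(z)$ denote the distance from $z$ to $\bd\Omega$, and put
\[
\Gamma_{\gamma,\alpha}(\zeta):=\{z\in\Omega\suchthat |z-\zeta|^\gamma<\alpha\,\delta(z)\},\qquad \zeta\in\bd\Omega,\quad \gamma\geq1,\quad\alpha>1.
\]
The case $\gamma=1$ gives the nontangential regions. Given $\phi\in C(\bd\Omega)$, consider the Dirichlet problem
\begin{equation}\label{dirichlet}
\begin{cases}
u\in\psh(\Omega)\cap L^\infty(\Omega)\\
(dd^cu)^n=\mu\\
\lim_{\Gamma_{\gamma,\alpha}(\zeta)\ni z\to\zeta}u(z)=\phi(\zeta),\quad\forall\zeta\in\bd\Omega.
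\end{cases}
\end{equation}
As in~\cite{nilsson}, we assume that $\mu$ is \textit{compliant}, meaning that the corresponding problem with unrestricted limits is solvable for all continuous data. On a strictly pseudoconvex domain, this covers $\mu=f\,dV$ with $0\leq f\in L^p$, $p>1$~\cite{kolod2}. If $\Omega$ is the ball, or any strictly pseudoconvex domain whose boundary is real analytic near some point, and if $n\geq 2$ and $\alpha$ is large enough, our results combine to the equivalence
\[
\text{\eqref{dirichlet} has a unique solution}\iff\gamma\geq2.
\]
Moreover, for every $\phi$ and $\mu$ there is a single one-parameter family of distinct functions solving \eqref{dirichlet} for all $\gamma<2$ and all $\alpha$. They are continuous in $\Omega$ when $\mu$ has an $L^p$ density, $p>1$. In particular, no analogue of the Poisson integral can recover a bounded maximal plurisubharmonic function from its nontangential limits, even when these exist everywhere and form a continuous function.

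In Section~2, we prove the uniqueness part. It follows from a domination principle in which only admissible limits outside a b-pluripolar set appear, strengthening \cite[Lemma~2.1]{nilsson} on strictly pseudoconvex domains. The proof is a perturbed maximization in the manner of Borwein and Preiss~\cite{borwein}; plurisubharmonic perturbations were used in Banach space theory by Ghoussoub, Lindenstrauss and Maurey~\cite{ghoussoub}.

The rest of the paper is devoted to nonuniqueness. In Section~3, we solve a Dirichlet problem in which the asymptotic behavior of the solution is prescribed instead of a boundary function. In Section~4, we construct a plurisubharmonic function by repeatedly taking powers and perturbing, an idea going back to Wermer~\cite{wermer}; see Dujardin~\cite{dujardin} for the associated currents. The new feature is a Möbius transformation in the recursion, which makes the set of poles approach a totally real plane almost parabolically while the function keeps its limits in all less tangential regions. In Section~5, we transplant this function to $\Omega$, remove its unwanted boundary values, and prove the main theorem.

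\section{Boundary values along admissible regions}
We will use the domination principle in the following form. Recall that a bounded plurisubharmonic function $u$ is maximal precisely when $(dd^cu)^n=0$.

\begin{lemma}\label{dom}
Let $D\Subset\C^n$ be open, let $u,v\in\psh(D)\cap L^\infty(D)$ satisfy $(dd^cu)^n\leq(dd^cv)^n$, and let $\psi\in\psh(D)$ be bounded from above. Then
\[
\sup_D\,(v-u+\psi)=\limsup_{z\to\bd D}\,(v-u+\psi)(z).
\]
\end{lemma}
\begin{proof}
For bounded $\psi$ we have $(dd^c(v+\psi))^n\geq(dd^cu)^n$, and the statement is the domination principle of~\cite{bt82}. In general, apply this case to $\max\{\psi,-j\}$ and let $j\to\infty$.
\end{proof}

For the remainder of this section, $\Omega$ is a bounded, strictly pseudoconvex domain with $C^2$ boundary and outer unit normal $\nu$. The \textit{admissible regions} are
\[
\A_\alpha(\zeta):=\{z\in\Omega\suchthat |z-\zeta|^2+|\langle z-\zeta,\nu(\zeta)\rangle|<\alpha\,\delta(z)\},
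\]
where $\langle\cdot,\cdot\rangle$ is the Hermitian inner product. Note that $\A_\alpha(\zeta)\subset\Gamma_{2,\alpha}(\zeta)$.

\begin{lemma}\label{peak}
There are $\delta_0>0$ and $\alpha_0>1$ such that for every $a\in\Omega$ with $\delta(a)<\delta_0$, one can find $\psi_a\in\psh(\Omega)$ with $-4\leq\psi_a\leq0$ and $\psi_a(a)\geq-1$, for which
\begin{enumerate}[label=(\roman*)]
\item $|z-a|^2\leq\alpha_0\delta(a)$ whenever $\psi_a(z)>-4$;
\item $a\in\A_{\alpha_0}(\zeta)$ for every $\zeta\in\bd\Omega$ in the closure of $\{\psi_a>-4\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho$ be a strictly plurisubharmonic defining function of class $C^2$, and put
\[
\Phi_a(z):=-2\rho(a)-2\sum_j\frac{\bd\rho}{\bd z_j}(a)(z_j-a_j)-\sum_{j,k}\frac{\bd^2\rho}{\bd z_j\bd z_k}(a)(z_j-a_j)(z_k-a_k).
\]
By Taylor's formula there are $c,r>0$, independent of $a$, such that
\[
\operatorname{Re}\Phi_a(z)\geq|\rho(a)|+c|z-a|^2,\qquad z\in\Omega,\quad|z-a|<r.
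\]
Define $\psi_a:=\max\{\log|\rho(a)/\Phi_a|,-4\}$ where $|z-a|<r$, and $\psi_a:=-4$ elsewhere. If $\delta(a)$ is small, then $\psi_a=-4$ for $|z-a|\geq r/2$, so $\psi_a$ is plurisubharmonic. Also $\psi_a\leq0$ and $\psi_a(a)=-\log2$. Where $\psi_a>-4$ we have $|\Phi_a|<e^4|\rho(a)|$, and hence
\[
|z-a|^2+\Big|\sum_j\frac{\bd\rho}{\bd z_j}(a)(z_j-a_j)\Big|\leq C\delta(a).
\]
This gives (i). It also gives (ii), since $|\bd\rho(\zeta)-\bd\rho(a)|\leq C|\zeta-a|$.
\end{proof}

\begin{theorem}\label{unique}
Let $u,v\in\psh(\Omega)\cap L^\infty(\Omega)$ satisfy $(dd^cu)^n\leq(dd^cv)^n$, and suppose that
\[
\limsup_{\A_{\alpha_0}(\zeta)\ni z\to\zeta}(v(z)-u(z))\leq0,\quad\forall\zeta\in\bd\Omega\setminus F,
\]
where $F$ is b-pluripolar. Then $v\leq u$ on $\Omega$.
\end{theorem}
\begin{proof}
Suppose not. Then $\{v>u\}$ has positive Lebesgue measure. Let $\varphi\not\equiv-\infty$ be a negative plurisubharmonic function tending to $-\infty$ on $F$. After multiplying $\varphi$ by a small positive constant, we may assume that
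\[
w_0:=v-u+\varphi\quad\text{satisfies}\quad M_0:=\sup_\Omega w_0>0.
\]
Put $\varepsilon_j:=2^{-j-3}M_0$. Given $w_j$, with supremum $M_j$, we use Lemma~\ref{dom} to choose $a_j\in\Omega$ with
\[
\delta(a_j)<2^{-j}\delta_0,\qquad w_j(a_j)>M_j-\varepsilon_j,
\]
and define $w_{j+1}:=w_j+\varepsilon_j\psi_{a_j}$. Evaluating at $a_j$ gives $M_{j+1}>M_j-2\varepsilon_j$, so
\begin{equation}\label{nearmax}
w_j(a_j)>M_i-4\varepsilon_i,\qquad j\geq i.
\end{equation}
For $j>i$ we also have $w_j\leq w_{i+1}\leq M_i+\varepsilon_i\psi_{a_i}$, and therefore $\psi_{a_i}(a_j)>-4$. By Lemma~\ref{peak}, the sequence $(a_j)$ converges to a point $\zeta\in\bd\Omega$ and is contained in $\A_{\alpha_0}(\zeta)$.

Taking $i=0$ in \eqref{nearmax}, we obtain
\[
v(a_j)-u(a_j)+\varphi(a_j)\geq w_j(a_j)>M_0/2.
\]
Thus $\varphi(a_j)$ is bounded from below, so that $\zeta\notin F$, while $v(a_j)-u(a_j)>M_0/2$ for all $j$. This contradicts the hypothesis.
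\end{proof}

As a first application, we obtain the admissible version of an equality asked for by Sadullaev~\cite{sadu}. For ellipsoids, a stronger statement is proved in~\cite{djire2}.

\begin{corollary}
Let $K\subset\bd\Omega$ be compact. Let $\omega$ be the upper envelope of the functions $v\in\psh(\Omega)$, $v\leq0$, with upper limit at most $-1$ at each $\zeta\in K$, and define $\omega_\A$ in the same way with upper limits taken within $\A_{\alpha_0}(\zeta)$. Then $\omega_\A^*=\omega^*$.
\end{corollary}
\begin{proof}
The function $\omega^*\geq-1$ is maximal by balayage, and tends to zero at each point of $\bd\Omega\setminus K$ since $\Omega$ has plurisubharmonic peak functions. Theorem~\ref{unique} gives $\max\{v,-1\}\leq\omega^*$ for every $v$ in the family defining $\omega_\A$. The inequality $\omega\leq\omega_\A$ is trivial.
\end{proof}

\section{Solutions with prescribed asymptotics}
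In this section, $\Omega$ is a bounded B-regular domain, so that every $\phi\in C(\bd\Omega)$ extends to an element of $\psh(\Omega)\cap C(\bar\Omega)$. Our boundary data will be functions on $\Omega$ that need not have boundary limits.

\begin{definition}
A bounded continuous function $g$ on $\Omega$ is \textit{asymptotically maximal} if every $\zeta\in\bd\Omega$ has a neighborhood $V$ and a bounded maximal $g_\zeta\in\psh(\Omega\cap V)$ such that $g(z)-g_\zeta(z)\to0$ as $z\to\zeta$.
\end{definition}

If $g$ has a limit at $\zeta$, then a constant will do as $g_\zeta$. We need three known facts about a smooth, strictly pseudoconvex domain $D$ and $\phi\in C(\bd D)$.
\begin{itemize}
\item There is a maximal plurisubharmonic function in $C(\bar D)$ equal to $\phi$ on $\bd D$~\cite{bt76}.
\item If $0\leq f\in L^p(D)$, $p>1$, there is a plurisubharmonic function in $C(\bar D)$ with these boundary values and Monge--Ampère measure $f\,dV$~\cite{kolod2}.
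\item If $0\leq\mu\leq(dd^cv)^n$ for a bounded plurisubharmonic $v$ with boundary limits $\phi$, then $\mu=(dd^cu)^n$ for a bounded plurisubharmonic $u$ with the same limits~\cite{kolod1}.
\end{itemize}

\begin{theorem}\label{asymp}
Let $g$ be asymptotically maximal and let $\mu$ be compliant. Then there is a unique $u\in\psh(\Omega)\cap L^\infty(\Omega)$ such that
\[
(dd^cu)^n=\mu,\qquad\lim_{z\to\bd\Omega}(u(z)-g(z))=0.
\]
If $\mu=f\,dV$ with $f\in L^p(\Omega)$, $p>1$, then $u$ is continuous on $\Omega$.
\end{theorem}
\begin{proof}
Uniqueness follows from Lemma~\ref{dom}. Exhaust $\Omega$ by smooth, strictly pseudoconvex domains $\Omega_j\Subset\Omega_{j+1}$.

Assume first that $\mu=0$, and let $v_j\in C(\bar\Omega_j)$ be the maximal function equal to $g$ on $\bd\Omega_j$. Then $|v_j|\leq\sup|g|$. Fix $\zeta\in\bd\Omega$ and $\varepsilon>0$, and take a ball $V$ about $\zeta$ such that $|g-g_\zeta|<\varepsilon$ on the part of $\Omega$ lying in a slightly larger ball. Let $\psi\in\psh(\Omega)\cap C(\bar\Omega)$ have the boundary values $-C|z-\zeta|^2$. By the maximum principle $\psi\leq-C|z-\zeta|^2$ on $\Omega$, so for large $C$ we have $\psi\leq-2\sup|g|$ on $\Omega\cap\bd V$. Two applications of Lemma~\ref{dom} give
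\[
|v_j-g_\zeta|\leq\varepsilon-\psi\quad\text{on }\Omega_j\cap V.
\]
Hence $|v_j-g|\leq3\varepsilon$ in a neighborhood of $\zeta$ that does not depend on $j$. By compactness, there is $K\Subset\Omega$ such that
\[
|v_j-g|\leq3\varepsilon\quad\text{on }\Omega_j\setminus K\text{ for all }j.
\]
For $i>j$ large, it follows that $|v_i-v_j|\leq3\varepsilon$ on $\bd\Omega_j$, and therefore on $\Omega_j$. So $v_j$ converges locally uniformly to a continuous maximal function $\hat g$, and $\hat g-g\to0$ at $\bd\Omega$.

For general $\mu$, let $u_0\leq0$ be the bounded solution with boundary limits zero, and let $\mu_j$ be the restriction of $\mu$ to $\Omega_{j-1}$. If $\rho_j$ is a plurisubharmonic defining function for $\Omega_j$ and $C$ is large, then $\hat g+\max\{u_0-1,C\rho_j\}$ is a subsolution for $\mu_j$ with limits $\hat g$ on $\bd\Omega_j$. Hence there is a solution $u_j$ with these limits, and Lemma~\ref{dom} gives
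\[
\hat g+u_0\leq u_{j+1}\leq u_j\leq\hat g\quad\text{on }\Omega_j.
\]
The decreasing limit $u$ has the required properties. Finally, if $\mu=f\,dV$, let $\tilde u_j\in C(\bar\Omega_j)$ be the solution for $\mu$ that equals $\hat g$ on $\bd\Omega_j$. Lemma~\ref{dom} shows that $|u-\tilde u_j|\leq\sup_{\Omega\setminus\Omega_{j-1}}|u_0|\to0$, so $u$ is continuous.
\end{proof}

We keep the notation $\hat g$ for the continuous solution corresponding to $\mu=0$. By Lemma~\ref{dom}, the map $g\mapsto\hat g$ preserves order.

\section{A Wermer set that approaches the boundary tangentially}
In this section we work in $\C^2$, with coordinates $Z=x+iy$ and $W=s+it$, in the half-space $\{x\geq0\}$. Let $T:=\{x=s=0\}$. For $k\geq0$, put
\[
m_k:=2^{k+10},\qquad N_k:=m_0\cdots m_{k-1}=2^{k(k+19)/2},\qquad\ell_k:=2^{k(k+9)}.
\]
The sequence $L_k:=\ell_k/N_k=2^{k(k-1)/2}$ is nondecreasing and unbounded, and
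\begin{equation}\label{sizes}
\ell_{k+1}\geq2^{10}\ell_k,\qquad\sqrt{\ell_k}=2^{-5k}N_k,\qquad\sqrt{\ell_{k+1}}=2^{5-4k}N_k.
\end{equation}
Define entire functions by $P_0:=e^{-W}$, $Q_0:=1$ and
\[
P_{k+1}:=(P_k-\tfrac12Q_k)^{m_k},\qquad Q_{k+1}:=\big(e^{-\ell_kZ}(Q_k-\tfrac12P_k)\big)^{m_k}.
\]
They are $2\pi$-periodic in $y$ and $t$, and $P_k,Q_k$ have no common zeros. The quotients $R_k:=P_k/Q_k$ satisfy
\[
R_{k+1}=\big(e^{\ell_kZ}\,b(R_k)\big)^{m_k},\qquad b(r):=\frac{2r-1}{2-r}.
\]
In terms of $\tau_k:=-\log|R_k|$ and $\tau_k':=-\log|b(R_k)|$, which take values in $[-\infty,\infty]$, we have
\begin{equation}\label{rec}
\tau_0=s,\qquad\tau_{k+1}=m_k(\tau_k'-\ell_kx).
\end{equation}
The map $b$ is an automorphism of the unit disk, and both $|b(r)|$ and $|b^{-1}(r)|$ are at least $\big||r|-\frac12\big|/(1-\frac12|r|)$ for $|r|\leq1$. From this one reads off the following facts.
\begin{enumerate}[label=(M\arabic*)]
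\item $\tau_k$ and $\tau_k'$ have the same sign. In particular, $\tau_k\leq0$ implies $\tau_j\leq0$ for all $j\geq k$.
\item If one of $\tau_k,\tau_k'$ lies in $[0,\frac1{10}]$, then the other is at most four times as large.
\item If $\tau_k'\geq1$, then $\tau_k\leq2$.
\end{enumerate}

The Wermer set in the title of this section is $\{x>0\suchthat\tau_k\geq0\text{ for all }k\}$. Informally, at the level $x\approx1/\ell_k$ most of it is found where $s\approx1/N_k$, which by \eqref{sizes} is slightly less than $\sqrt x$. Its potential will be the limit of the continuous plurisubharmonic functions
\[
H_k:=\frac1{N_k}\log\max\{|P_k|,|Q_k|\}.
\]
Put $c_k:=2\sum_{j\geq k}1/N_j$.

\begin{lemma}\label{potential}
On $\{x\geq0\}$, the sequence $H_k+c_k$ decreases to a function $H$, which is plurisubharmonic on $\{x>0\}$. Furthermore:
\begin{enumerate}[label=(\roman*)]
\item $|H-H_k|\leq c_k$ at every point where $\tau_j\leq\frac1{10}$ for all $j\geq k$;
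\item $H_{k+1}+c_{k+1}\leq H_0+c_0-L_kx$ at every point where $\tau_{k+1}\geq0$;
\item for each $A\in\R$, the functions $\max\{N_k^{-1}\log|P_k|,A\}$ converge to $\max\{H,A\}$, locally uniformly on $\{x>0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The linear map $(P,Q)\mapsto(P-\frac12Q,Q-\frac12P)$ changes the maximum norm by at most a factor two in either direction. Hence
\begin{equation}\label{step}
H_k-\frac{\log2}{N_k}-L_kx\leq H_{k+1}\leq H_k+\frac{\log2}{N_k},
\end{equation}
which gives the monotonicity. If $\tau_j\leq\frac1{10}$, then $|P_j-\frac12Q_j|\geq\frac13\max\{|P_j|,|Q_j|\}$, so $H_{j+1}\geq H_j-(\log3)/N_j$. This proves (i). In particular $H$ is finite where $s\leq0$, and is thus plurisubharmonic on $\{x>0\}$. If $\tau_{k+1}\geq0$, then
\[
H_{k+1}=\frac{\log|Q_{k+1}|}{N_{k+1}}\leq H_k+\frac{\log2}{N_k}-L_kx,
\]
and (ii) follows.

For (iii), fix a compact subset of $\{x>0\}$ and take $k$ so large that $H_0+c_0-L_kx<A$ on it. Where $\tau_{k+1}\geq0$, both $H$ and $N_{k+1}^{-1}\log|P_{k+1}|$ are less than $A$ by (ii). Where $\tau_{k+1}<0$, the latter function equals $H_{k+1}$, and differs from $H$ by at most $c_{k+1}$ by (M1) and (i).
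\end{proof}

All $\tau_k$ vanish on $T$, so $|H-H_k|\leq c_k$ there. Consequently,
\[
G(Z,W):=H(iy,it)
\]
is a bounded continuous function. Since each $H_k$ is uniformly continuous near $T$,
\begin{equation}\label{nearT}
\limsup_{(x,s)\to0}|H_k-G|\leq c_k,\qquad\text{and hence}\qquad\limsup_{(x,s)\to0}(H-G)\leq0.
\end{equation}
Here and in the next lemma, limits are uniform in $y$ and $t$.

\begin{lemma}\label{wedge}
For every $\beta>\frac12$, we have $H-G\to0$ as $x\to0$ within $\{|s|\leq x^\beta\}$.
\end{lemma}
\begin{proof}
By \eqref{nearT} and Lemma~\ref{potential}(i), it suffices to show that $\tau_j\leq\frac1{10}$ for all $j$ when $x$ is small and $s\leq x^\beta$. For $s\leq0$ this follows from (M1). For $s>0$, let $k$ be the largest integer with $4^kN_ks\leq\frac1{10}$, and note that $k\to\infty$ as $x\to0$. By \eqref{rec}, (M1), (M2) and induction,
\[
\tau_j\leq4^jN_js\leq\tfrac1{10},\qquad0\leq j\leq k,
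\]
and so $\tau_k'<1$. The choice of $k$ also gives
\[
x\geq s^{1/\beta}>(10\cdot4^{k+1}N_{k+1})^{-1/\beta}=2^{-k^2/(2\beta)+O(k)}.
\]
Since $2\beta>1$, we have $\ell_kx>1$ for large $k$. Then $\tau_{k+1}<0$ by \eqref{rec}, and all later $\tau_j$ are nonpositive by (M1).
\end{proof}

The next lemma locates the points where $H$ is substantially smaller than $G$.

\begin{lemma}\label{tube}
For every $\varepsilon>0$ there are $k_0$ and $r>0$ such that if $k\geq k_0$, $0<x\leq2/\ell_k$, $|s|\leq r$ and $H<G-\varepsilon$, then $\tau_{k+1}>0$.
\end{lemma}
\begin{proof}
Fix $i$ with $2c_i<\varepsilon/2$, and suppose that $k\geq i$ and $\tau_{k+1}\leq0$. By Lemma~\ref{potential}(i) and \eqref{step},
\[
H\geq H_{k+1}-c_{k+1}\geq H_i-c_i-x\sum_{j=i}^kL_j\geq H_i-c_i-\frac{2(k+1)}{N_k}.
\]
By \eqref{nearT}, the right-hand side is at least $G-\varepsilon$ once $k$ is large and $|s|$ is small.
\end{proof}

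We now construct barriers which are small away from $\{x=0\}$, but detect the points where $s$ is comparable to $\sqrt x$. They are defined on the open sets
\[
D_k:=\{x>2/\ell_k\}\cup\{x>0,\ \tau_{k+1}>0\}.
\]

\begin{lemma}\label{barrier}
There is a plurisuperharmonic function $\psi_k\colon D_k\to[0,\infty]$ such that
\begin{enumerate}[label=(\roman*)]
\item $\psi_k=7\cdot2^{-k}$ where $x>2/\ell_k$;
\item $\psi_k\leq7\cdot2^{-k}$ where $\tau_k\leq1$;
\item if $1/\ell_{k+1}\leq x\leq1/\ell_k$ and $\psi_k\leq1$, then $0\leq s\leq2^{6-k}\sqrt x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Where $\tau_{k+1}>0$, we have $\tau_k'>\ell_kx>0$. There $R_k$ is holomorphic with $|R_k|<1$, so $\tau_k$ is positive and plurisuperharmonic. Define
\[
2^k\psi_k:=
\begin{cases}
\tau_k+4\ell_kx,&\ell_kx<1,\\
\min\{\tau_k+4\ell_kx,7\},&1\leq\ell_kx\leq2,\\
7,&\ell_kx>2.
\end{cases}
\]
At a point of $D_k$ with $\ell_kx=1$ we have $\tau_k+4\ell_kx\leq6$ by (M3), and at a point with $\ell_kx=2$ we have $\tau_k+4\ell_kx\geq8$. Hence the pieces fit together to a plurisuperharmonic function, which satisfies (i) and (ii).

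Under the assumptions of (iii), $0\leq\tau_k\leq2^k$. We run \eqref{rec} backwards. If $j<k$ and $0\leq\tau_{j+1}\leq2^{j+1}$, then
\[
0\leq\tau_j'=\frac{\tau_{j+1}}{m_j}+\ell_jx\leq2^{-9}+2^{-10},
\]
so by (M1) and (M2),
\[
0\leq\tau_j\leq\frac{4\tau_{j+1}}{m_j}+4\ell_jx<1.
\]
By induction, this holds for all $j<k$. Multiplying by $4^j/N_j$ and summing, we get
\[
0\leq s\leq\frac{4^k\tau_k}{N_k}+x\sum_{j<k}4^{j+1}L_j\leq\frac{8^k}{N_k}+2\cdot4^kL_kx.
\]
Since $1/\ell_{k+1}\leq x\leq1/\ell_k$, it follows from \eqref{sizes} that
\[
\frac s{\sqrt x}\leq\frac{8^k\sqrt{\ell_{k+1}}}{N_k}+\frac{2\cdot4^k\sqrt{\ell_k}}{N_k}=2^{5-k}+2^{1-3k}\leq2^{6-k}.\qedhere
\]
\end{proof}

We end this section by finding poles of $H$ at which all the barriers are small.

\begin{lemma}\label{poles}
For every $x>0$ there is $s(x)\geq0$ such that, at the real point $(Z,W)=(x,s(x))$, we have $H=-\infty$ and $0<\tau_k\leq1$ for all $k$. Moreover, $s(x)=o(\sqrt x)$ as $x\to0$.
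\end{lemma}
\begin{proof}
Fix $Z=x$ and let $W$ be real. The function $R_0$ maps $I_0:=[0,\log2]$ homeomorphically onto $[\frac12,1]$. The map $r\mapsto(e^{\ell_kx}b(r))^{m_k}$ is increasing on $[\frac12,1]$, and its image contains $[0,1]$. Inductively, we thus obtain compact intervals $I_{k+1}\subset I_k$ such that $R_k$ maps $I_k$ homeomorphically onto $[\frac12,1]$. Let $s(x)$ be a common point of these intervals. There $0\leq\tau_k\leq\log2$ for all $k$, and in fact $\tau_k>0$ by \eqref{rec} and (M1). Lemma~\ref{potential}(ii) gives $H=-\infty$, and parts (ii) and (iii) of Lemma~\ref{barrier} give $s(x)=o(\sqrt x)$.
\end{proof}

\section{Nonuniqueness below order two}
From now on, $\Omega\subset\C^n$, $n\geq2$, is a bounded B-regular domain whose boundary is real analytic and strictly pseudoconvex near a point $p$. We first choose coordinates in which the construction of Section~4 applies.

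\begin{lemma}\label{coord}
There are holomorphic coordinates $Z=x+iy$, $W_j=s_j+it_j$, $1\leq j\leq n-1$, centered at $p$, in which $\Omega$ is locally given by $x>q(y,s,t)$, where $q$ is real analytic and
\begin{equation}\label{parabola}
C^{-1}|s|^2\leq q(y,s,t)\leq C|s|^2.
\end{equation}
\end{lemma}
\begin{proof}
Near $p$, the complex tangent spaces form a real analytic contact structure on $\bd\Omega$. By Darboux's theorem, which holds in the real analytic category, there are real analytic coordinates $(y,t,\xi)\in\R\times\R^{n-1}\times\R^{n-1}$ on $\bd\Omega$, centered at $p$, in which this structure is the kernel of $\theta=dy-\sum\xi_j\,dt_j$. Along $M:=\{\xi=0\}$, the vectors $\bd/\bd t_j$ span a subspace $\Lambda$ of the complex tangent space on which $d\theta$ vanishes. As the Levi form is definite, $\Lambda\cap J\Lambda=0$, where $J$ denotes the complex structure. Thus $\Lambda\oplus J\Lambda$ is the whole complex tangent space. Since $\bd/\bd y$ lies outside this space, $M$ is totally real of dimension $n$. The functions $iy$ and $it_j$ on $M$ therefore extend to holomorphic coordinates $Z$ and $W_j$, with $M=\{x=0,\ s=0\}$.

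Along $M$, the tangent space of $\bd\Omega$ is $\R\,\bd/\bd y\oplus\Lambda\oplus J\Lambda=\ker dx$. After replacing $Z$ by $-Z$ if necessary, $\Omega$ is given by $x>q(y,s,t)$, where $q$ and $dq$ vanish for $s=0$. The Levi form at $p$ is then a positive multiple of the Hessian of $q$ with respect to $s$, and \eqref{parabola} follows.
\end{proof}

For the ball, one may simply use that it is biholomorphic to the tube $\{x>|s|^2\}$.

\begin{theorem}\label{main}
There are a continuous maximal plurisubharmonic function $h$ on $\Omega$, with $-1\leq h\leq0$, and a compact subset $E$ of a totally real submanifold of $\bd\Omega$, such that
\begin{enumerate}[label=(\roman*)]
\item $\lim_{z\to\zeta}h(z)=0$ for every $\zeta\in\bd\Omega\setminus E$;
\item $\lim_{\Gamma_{\gamma,\alpha}(\zeta)\ni z\to\zeta}h(z)=0$ for every $\zeta\in E$, every $\gamma<2$ and every $\alpha$;
\item $\liminf_{z\to p}h(z)=-1$.
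\end{enumerate}
\end{theorem}
\begin{proof}
Let $V$ be a small coordinate ball about $p$, such that Lemma~\ref{coord} applies in a neighborhood of $\bar V$, and let $M=\{x=0,\ s=0\}\subset\bd\Omega$. On $\bar\Omega\cap V$ we have $|s|^2\leq Cx$, so $x>0$ off $M$. Choose a continuous function $0\leq\chi\leq1$, equal to $1$ near $p$, with compact support $S\subset V$, and put $E:=M\cap S$.

\medskip\noindent\textit{Step 1: The approximating functions.} On $\Omega\cap V$, define
\[
f:=\max\{-1,\ (H-G)(Z,W_1),\ \dots,\ (H-G)(Z,W_{n-1})\},\qquad g:=\chi\min\{f,0\},
\]
and extend $g$ by zero to $\Omega$. By Lemma~\ref{potential}(iii), $g$ is continuous, and it extends continuously to $\bd\Omega\setminus E$. We claim that $g$ is asymptotically maximal. Given $\zeta\in E$, let $a_j$ be the value of $G(Z,W_j)$ at $\zeta$, and put
\[
g_\zeta:=\chi(\zeta)\max\{-1,\ H(Z,W_1)-a_1,\ \dots,\ H(Z,W_{n-1})-a_{n-1}\}.
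\]
This function is bounded on $\Omega\cap V$, and $g-g_\zeta\to0$ at $\zeta$ by \eqref{nearT}. By Lemma~\ref{potential}(iii), it is a locally uniform limit of pullbacks of continuous plurisubharmonic functions on $\C^{n-1}$ under the holomorphic maps
\[
(Z,W)\mapsto(P_k(Z,W_1),\dots,P_k(Z,W_{n-1})).
\]
Such pullbacks have zero Monge--Ampère measure on $\C^n$, so $g_\zeta$ is maximal.

The function $\hat g$ may have nonzero boundary values outside $E$, which we want to remove. Choose continuous functions $0\leq\sigma_k\leq1$ of $x$, with $\sigma_k=1$ for $x\leq1/\ell_{k+1}$ and $\sigma_k=0$ for $x\geq1/\ell_k$, and let $g_k:=\sigma_kg$. Then $g_k$ agrees with $g$ near $E$ and extends continuously to $\bd\Omega\setminus E$, so it is asymptotically maximal. As $-1\leq g\leq g_k\leq g_{k+1}\leq0$, the continuous maximal functions $h_k:=\hat g_k$ of Theorem~\ref{asymp} satisfy
\[
-1\leq\hat g\leq h_k\leq h_{k+1}\leq0.
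\]
We define $h:=\lim_kh_k$.

\medskip\noindent\textit{Step 2: A barrier.} Fix $0<\varepsilon<1$, and put
\[
U:=\{z\in\Omega\suchthat\hat g(z)<-\varepsilon\},\qquad U_k:=U\cap V\cap\{x\leq2/\ell_k\}.
\]
The set $U$ is open. On $U_k$, both $|s|$ and the distance to $\bd\Omega$ are $O(\ell_k^{-1/2})$. Since $\hat g-g\to0$ at $\bd\Omega$, we have $g<-\varepsilon/2$ on $U_k$ for all large $k$. This has two consequences. First, $U_k\subset S$, so $U_k$ is relatively closed in $U$. Second, $(H-G)(Z,W_j)<-\varepsilon/2$ on $U_k$ for every $j$. By Lemma~\ref{tube}, it follows that for large $k$, each map $(Z,W_j)$ sends $U\cap V$ into $D_k$.

The function $\psi_k(Z,W_j)$ is thus plurisuperharmonic on $U\cap V$ and equals $7\cdot2^{-k}$ off $U_k$. We extend it by this constant to a plurisuperharmonic function $\psi_{k,j}$ on $U$. For large $k$, put
\[
\Psi_k:=\sum_{i\geq k}\sum_{j=1}^{n-1}\psi_{i,j}.
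\]
A compact subset of $\Omega$ meets only finitely many $U_i$. Hence $\Psi_k$ is nonnegative and plurisuperharmonic on $U$, and
\begin{equation}\label{small}
\Psi_k=14(n-1)2^{-k}\quad\text{on }U\setminus U_k.
\end{equation}

\medskip\noindent\textit{Step 3: The main estimate.} We claim that for all large $k$,
\begin{equation}\label{key}
h\leq h_k+\varepsilon+\Psi_k\quad\text{on }U.
\end{equation}
Fix $l>k$. By Lemma~\ref{dom}, it is enough to show that
\[
\limsup_{U\ni z\to\bd U}(h_l-h_k-\Psi_k)(z)\leq\varepsilon.
\]
On $\Omega\cap\bd U$ we have $h_l-h_k\leq-\hat g=\varepsilon$, as required. Consider next points $z\in U$ tending to $\bd\Omega$. Along those with $g_l(z)=g_k(z)$, the difference $h_l-h_k$ tends to zero. The remaining points lie in $S$ and satisfy $1/\ell_{i+1}\leq x\leq1/\ell_i$ for some $i$ with $k\leq i\leq l$. Along them $x-q\to0$ while $x\geq1/\ell_{l+1}$, so eventually
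\[
x\leq2q\leq2C|s|^2.
\]
If $\Psi_k(z)\leq1$ at such a point, then $\psi_{i,j}(z)\leq1$ for every $j$, and Lemma~\ref{barrier}(iii) gives
\[
|s|^2\leq(n-1)4^{6-k}x.
\]
The last two inequalities are incompatible once $2C(n-1)4^{6-k}<1$. For such $k$ we therefore have $\Psi_k(z)>1\geq h_l(z)-h_k(z)$. This proves \eqref{key}.

\medskip\noindent\textit{Step 4: Conclusion.} Outside $U$, we have $0\leq h-h_k\leq-\hat g\leq\varepsilon$. Together with \eqref{small} and \eqref{key}, this shows that on any given compact subset of $\Omega$,
\[
0\leq h-h_k\leq\varepsilon+14(n-1)2^{-k}
\]
for all large $k$. Thus $h_k\to h$ locally uniformly, and $h$ is continuous and maximal.

If $\zeta\in\bd\Omega\setminus E$, then some $g_k$ vanishes near $\zeta$. As $h_k\leq h\leq0$, we obtain (i).

Let $\zeta\in E$ and $\gamma<2$, and choose $\frac12<\beta<1/\gamma$. Near $\zeta$ we have $\delta(z)\leq C'x$. For $z\in\Gamma_{\gamma,\alpha}(\zeta)$ close to $\zeta$, it follows that
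\[
|s|\leq C'|z-\zeta|\leq C'(\alpha C'x)^{1/\gamma}\leq x^\beta.
\]
By Lemma~\ref{wedge}, $g$ tends to zero within $\Gamma_{\gamma,\alpha}(\zeta)$, and then so does $\hat g$. As $\hat g\leq h\leq0$, we obtain (ii).

Finally, let $z_x$ be the point with coordinates $(x,s(x),\dots,s(x))$, where $s(x)$ is given by Lemma~\ref{poles}. Since $s(x)=o(\sqrt x)$, it follows from \eqref{parabola} that $z_x\in\Omega$ for small $x$, and $z_x\to p$ as $x\to0$. Fix $\varepsilon$ and a large $k$. For small $x$ we have $g(z_x)=g_k(z_x)=-1$. Hence $\hat g(z_x)$ and $h_k(z_x)$ tend to $-1$, and in particular $z_x\in U$. By Lemma~\ref{poles} and Lemma~\ref{barrier}(ii), $\Psi_k(z_x)\leq14(n-1)2^{-k}$. Now \eqref{key} yields
\[
\limsup_{x\to0}h(z_x)\leq-1+\varepsilon+14(n-1)2^{-k}.
\]
Letting $k\to\infty$ and then $\varepsilon\to0$ proves (iii).
\end{proof}

The function $h$ can be superimposed on any continuous boundary data.

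\begin{theorem}\label{family}
Let $\mu$ be compliant and let $\phi\in C(\bd\Omega)$. Then there are pairwise distinct functions $u_\lambda$, $\lambda\geq0$, each of which solves \eqref{dirichlet} for all $\gamma<2$ and all $\alpha$, and has the unrestricted limit $\phi$ on $\bd\Omega\setminus E$. If $\mu=f\,dV$ with $f\in L^p(\Omega)$, $p>1$, then every $u_\lambda$ is continuous on $\Omega$.
\end{theorem}
\begin{proof}
Extend $\phi$ continuously to $\bar\Omega$. The function $\phi+\lambda h$ is asymptotically maximal, as it differs from the maximal function $\phi(\zeta)+\lambda h$ by a term tending to zero at $\zeta$. Let $u_\lambda$ be the corresponding solution given by Theorem~\ref{asymp}. Its boundary behavior follows from Theorem~\ref{main}. The solutions are distinct because
\[
\liminf_{z\to p}u_\lambda(z)=\phi(p)-\lambda.\qedhere
\]
\end{proof}

\begin{corollary}\label{threshold}
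Let $\Omega\subset\C^n$, $n\geq2$, be a bounded, strictly pseudoconvex domain with $C^2$ boundary, real analytic near some point. Let $\mu$ be compliant, $\phi\in C(\bd\Omega)$, and $\alpha\geq\alpha_0$. Then \eqref{dirichlet} has a unique solution if and only if $\gamma\geq2$.
\end{corollary}
\begin{proof}
A solution exists since $\mu$ is compliant. For $\gamma\geq2$, the region $\Gamma_{\gamma,\alpha}(\zeta)$ contains $\A_{\alpha_0}(\zeta)$ near $\zeta$, so Theorem~\ref{unique} gives uniqueness. For $\gamma<2$, apply Theorem~\ref{family}.
\end{proof}

\begin{remark}
Real analyticity is used only in Lemma~\ref{coord}, and we do not know whether it can be dispensed with. Nor do we know whether the functions $u_\lambda$ can be made smooth when the data are smooth.
\end{remark}

We have shown that the uniqueness half of Fatou's theorem fails for the complex Monge--Ampère equation. For completeness, we record that the existence half fails as well, for much simpler reasons.

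\begin{example}
Let $n\geq2$. For $k\geq1$, choose a finite subset $S_k$ of the sphere $\{|z|=1-2^{-k}\}$ that meets $\Gamma_{1,2}(\zeta)$ for every $\zeta\in\bd B$, and put
\[
p_k(z):=\prod_{a\in S_k}\tfrac12\langle a-z,a\rangle.
\]
Then $|p_k|\leq1$ on $B$, and $p_k$ has no zeros in $\{|z|<1-2^{-k}\}$. Choose rational numbers $\varepsilon_k>0$ with $\varepsilon_k\log|p_k|\geq-2^{-k}$ on $\{|z|\leq1-2^{1-k}\}$, and let
\[
v:=\sum_k\varepsilon_k\log|p_k|,\qquad u:=e^v.
\]
Locally, $u$ is a positive power of the modulus of a holomorphic function. Hence it is a bounded, continuous, maximal plurisubharmonic function. It has zeros tending to $\zeta$ in every region $\Gamma_{1,2}(\zeta)$. On the other hand, the restriction of $v$ to any disk through the origin is negative, subharmonic and finite at the origin, so it has finite radial limits almost everywhere by Littlewood's theorem~\cite{littlewood}. Thus $u$ has a positive radial limit at almost every point of $\bd B$, and a nontangential limit at almost none.
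\end{example}

\end{document}
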